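\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diam}{diam}

\title{Polynomial Size $(1+\eps)$-Spanners for Surfaces of Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given integers $1\leq k<d$ and a parameter $\eps>0$, a $k$-dimensional $(1+\eps)$-spanner is a family of $k$-simplices in $\R^d$ in which every $(k-1)$-dimensional boundary of the integer grid can be filled, with integer coefficients, at no more than $1+\eps$ times its least Euclidean filling volume. We construct such a spanner from translates of $O_d(\eps^{-k(d-k)/2})$ simplices on a lattice of mesh size $\eps^{O(d)}$. The number of simplex directions is optimal, even if the mesh may be arbitrarily fine. This extends Sullivan's crystalline approximation of hypersurfaces to every codimension, with a mesh size that is polynomial in $\eps$ and independent of the topology, the singularities, and the multiplicities of the surface.

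We also construct a periodic triangulation of $\R^d$, with a number of simplices per unit cube polynomial in $\eps^{-1}$, on which the Federer--Fleming deformation theorem holds with constant $1+\eps$ for integral currents. The main tool is a flatness estimate for area-minimizing currents of arbitrary density, derived from Serre's inequality for positive semidefinite tensor fields.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a $(k-1)$-dimensional boundary $Z$ in $\R^d$, the \emph{filling volume} $\Fill(Z)$ is the least $k$-volume of an oriented surface bounded by $Z$. As usual in Plateau's problem, a surface is an \emph{integral current} $T$, and its volume, counted with multiplicity, is its \emph{mass} $\M(T)$. A chain is \emph{cubical} if it is an integer combination of faces of the unit grid on $\Z^d$.

Let $\cS$ be a family of $k$-simplices in $\R^d$. An \emph{$\cS$-chain} is a finite formal sum $P=\sum n_\Delta \Delta$ of oriented simplices of $\cS$ with $n_\Delta\in\Z$. Its \emph{weight} is $w(P)=\sum|n_\Delta|\,\M(\Delta)$, and as a current it has mass $\M(P)\leq w(P)$. We call $\cS$ a \emph{$k$-dimensional $(1+\eps)$-spanner} if every cubical $(k-1)$-boundary $B$ bounds an $\cS$-chain of weight at most $(1+\eps)\Fill(B)$. For $k=1$, this is a Euclidean Steiner $(1+\eps)$-spanner for $\Z^d$. The \emph{direction} of a simplex is the linear subspace parallel to it. Throughout the paper, the dimension $d$ is constant.

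Such a family is needed whenever a least-area surface is computed as a cheapest chain in a fixed complex~\cite{DHK,DH,KG,Sullivan}. The deformation theorem of Federer and Fleming~\cite{FF}, and its simplicial version by Ibrahim, Krishnamoorthy, and Vixie~\cite{IKV}, move a current onto a given complex at the cost of a constant factor in mass. Shrinking the complex does not reduce this factor: A staircase is $\sqrt2$ times longer than the diagonal at every scale. For hypersurfaces, Sullivan~\cite{Sullivan} brought the factor arbitrarily close to $1$ with an arrangement of finitely many families of parallel hyperplanes. The cases $k=1$ and $k=d-1$ leave the following question open.

\begin{quote}
How many directions, and how fine a mesh, are needed to approximate all $k$-dimensional surfaces in $\R^d$ within a factor of $1+\eps$? In particular, does a complex of size polynomial in $\eps^{-1}$ suffice?
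\end{quote}
We are not aware of any published upper bound for $2\leq k\leq d-2$.

\paragraph{Integer versus Real Coefficients.}
For $k\in\{1,d-1\}$, a filling with real coefficients decomposes into paths or level sets, so one may average surfaces and round the result without loss. In the intermediate dimensions this fails. For example, two copies of a closed curve in $\R^4$ may bound less than twice the area bounded by one copy~\cite{Morgan,White84}. One could instead try to triangulate an optimal surface directly. However, an optimal surface may have arbitrarily many sheets in a unit cube, and the constants in the regularity theory (see, e.g.,~\cite{DLS}) depend on the number of sheets.

\paragraph{Contributions.}
We determine the number of directions up to a constant factor, and attain it on a lattice of polynomial mesh size.

\begin{theorem}\label{thm:spanner}
Let $1\leq k<d$ and $\eps\in(0,1)$. There are an integer $N=O_d(\eps^{-(3d+4k+5)})$ and a set of $O_d(\eps^{-k(d-k)/2})$ simplices with vertices in $\frac1N\Z^d$ whose translates by $\frac1N\Z^d$ form a $k$-dimensional $(1+\eps)$-spanner. Conversely, the simplices of every $k$-dimensional $(1+\eps)$-spanner have $\Omega_d(\eps^{-k(d-k)/2})$ distinct directions.
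\end{theorem}

The simplices in Theorem~\ref{thm:spanner} may cross. A common refinement is a single triangulation that works in all dimensions $k$ and for arbitrary boundaries.

\begin{theorem}\label{thm:deform}
For every $d\geq2$ and $\eps\in(0,1)$, there is a $\Z^d$-periodic triangulation $K$ of $\R^d$ with $O_d(\eps^{-5d^3})$ simplices per unit cube that has the following property. Every integral $k$-current $T$, $1\leq k<d$, can be written as $T=P+R+\partial Q$, where $P$ is an integer simplicial chain of $K$, the currents $R$ and $Q$ are integral, and
\begin{align*}
\M(P)&\leq(1+\eps)\,\M(T)+\eps\,\M(\partial T), & \M(\partial P)&\leq(1+\eps)\,\M(\partial T),\\
\M(Q)&\leq\eps\,\M(T)+\eps\,\M(\partial T), & \M(R)&\leq\eps\,\M(\partial T).
\end{align*}
The supports of $P$, $Q$, and $R$ are within distance $\eps$ of the support of $T$.
\end{theorem}

The same triangulation reduces Plateau's problem on a grid to an integer program of polynomial size, up to a factor of $1+\eps$.

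\begin{corollary}\label{cor:grid}
For all integers $n\geq1$ and all $\eps\in(0,1)$, the cube $[-1,n+1]^d$ has a triangulation with $O_d(\eps^{-5d^3}n^d)$ simplices in which every cubical $(k-1)$-boundary $B$ in $[0,n]^d$, $1\leq k<d$, bounds an integer simplicial chain of mass at most $(1+\eps)\Fill(B)$.
\end{corollary}

The main step replaces an arbitrary surface in a unit cube by flat $k$-cubes of side length $\eps^{O(d)}$ (Section~\ref{sec:cube}). If the mass of the boundary is below a polynomial threshold, we show that an optimal filling is almost flat in most cells of a polynomially fine grid. Above the threshold, we round a fractional solution, and the rounding error is negligible. Each flat cube is then replaced by a staircase surface whose facets deviate from it by an angle of $O(\sqrt\eps)$ (Section~\ref{sec:lattice}).

\paragraph{Further Related Previous Work.}
For paths, the role of the angle $\sqrt\eps$ is well established. Le and Solomon~\cite{LS} used it to construct Steiner spanners with $\eps^{-(d-1)/2}$ edges per point, up to logarithmic factors, and Bhore and T\'oth~\cite{BT} proved a lower bound of this order. T\'oth~\cite{Toth} used cones of aperture $\Theta(\sqrt\eps)$ to bound the weight of spanners in the unit cube and on the integer lattice. Section~\ref{ssec:stair} applies the same angular resolution to $k$-planes.

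Every integral current can be approximated in mass by polyhedral chains~\cite[4.2.20--21]{Federer}; see~\cite{BRT,CFM,DePauw} for extensions. In those results, the polyhedra are chosen for the given current. Burago and Ivanov~\cite{BI} and De Rosa, Lei, and Young~\cite{DLY} constructed closed surfaces, and surfaces with a planar boundary, whose tangent planes approximate a prescribed distribution. Our staircases are an elementary construction of this kind.

The rounding lemma in Section~\ref{sec:round} is a variant of the deformation theorem, and the idea of proving it by averaging is classical~\cite{Federer,White99}. We include a proof because we need its leading constant. The flatness estimate relies on a theorem of Serre~\cite{Serre}. De Philippis and Pigati~\cite{DPP} applied related determinant inequalities to projections of varifolds to prove anisotropic Michael--Simon inequalities.

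\paragraph{Organization.}
Section~\ref{sec:lower} reviews currents and proves the lower bound. Section~\ref{sec:round} rounds a current to a cubical grid. Section~\ref{sec:cube} reduces general surfaces to flat cubes, and Section~\ref{sec:lattice} constructs the spanner. Theorem~\ref{thm:deform} and Corollary~\ref{cor:grid} are proved in Section~\ref{sec:general}. Section~\ref{sec:con} lists open problems.

\section{Lower Bound}\label{sec:lower}

\subsection{Preliminaries: Currents}

All currents have compact support. A \emph{boundary} is the boundary of an integral current, and $\Fill(Z)$ is the infimum of $\M(X)$ over integral currents $X$ with $\partial X=Z$. A current $S$ is \emph{normal} if $\M(S)+\M(\partial S)<\infty$; it may have real multiplicities. We write $\|S\|$ for its mass measure and $\vec S$ for its orienting $k$-vector field. The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line.

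We use the following facts from Federer's book~\cite{Federer}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:compact} \emph{Compactness} (4.2.17). A sequence of normal currents with uniformly bounded supports, masses, and boundary masses has a convergent subsequence. If the currents are integral, so is the limit. The mass in any open set is lower semicontinuous. Hence $\Fill(Z)$ is attained. By nearest-point projection, it is attained by a current in the convex hull of $\spt Z$, which we call an \emph{optimal filling}.
\item\label{F:homotopy} \emph{Homotopies and cones} (4.1.9, 4.1.11, 4.1.14). If $h$ is a Lipschitz homotopy from $f_0$ to $f_1$ and $S$ is normal, then
$f_{1\#}S-f_{0\#}S=\partial h_\#([0,1]\times S)+h_\#([0,1]\times\partial S)$.
Every integral cycle of dimension between $1$ and $d-1$ is a boundary. Every boundary $Z$ satisfies $\Fill(Z)\leq\diam(\spt Z)\,\M(Z)$.
\item\label{F:slice} \emph{Slicing} (4.2.1, applied to one coordinate at a time). For an integral current $S$ and $r>0$, some translate of the grid of side $r$ has half-open cells that cut $S$ into integral currents $S_i$ with
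$\sum_i\M(S_i)=\M(S)$ and $\sum_i\M(\partial S_i)\leq\M(\partial S)+C\,\M(S)/r$.
\item\label{F:const} \emph{Constancy} (4.1.20, 4.2.3). Suppose that a normal $k$-current is supported in the $k$-skeleton of a cubical grid, and its boundary is supported in the $(k-1)$-skeleton. Then it is a real combination of $k$-faces, with integer coefficients if it is integral. A normal $k$-current supported in the $(k-1)$-skeleton is zero.
\end{enumerate}

\subsection{Lower Bound for the Number of Directions}

\begin{lemma}\label{lem:LB}
The simplices of a $k$-dimensional $(1+\eps)$-spanner have at least $c\,\eps^{-k(d-k)/2}$ directions.
\end{lemma}
\begin{proof}
Let $D$ be the set of unit $k$-vectors that orient the simplices, with both signs. We may assume that $D$ is finite. Fix a unit simple $k$-vector $\xi$, and let $\sigma$ be a $k$-cube of side $\ell$ oriented by $\xi$. The deformation theorem (or Lemma~\ref{lem:round} below) gives an integral current $X$ with $\M(X)\leq C\ell^{k-1}$ such that $B=\partial(\sigma-X)$ is cubical. The spanner contains a chain $P$ with $\partial P=B$ and $w(P)\leq(1+\eps)(\ell^k+C\ell^{k-1})$.

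The constant form $\omega=\langle\xi,\cdot\rangle$ is exact, and so
\[
\ell^k-C\ell^{k-1}\leq(\sigma-X)(\omega)=P(\omega)\leq w(P)\,\max_{\zeta\in D}\langle\xi,\zeta\rangle .
\]
Letting $\ell\to\infty$, we find $\zeta\in D$ with $\langle\xi,\zeta\rangle\geq1-\eps$, that is, $|\xi-\zeta|\leq\sqrt{2\eps}$. Thus $|D|$ balls of radius $\sqrt{2\eps}$ cover the oriented Grassmannian, which is a compact manifold of dimension $k(d-k)$. The claim follows by comparing volumes.
\end{proof}

\section{Rounding to a Cubical Grid}\label{sec:round}

Let $\G$ be a cubical grid of side $s$ with orthonormal axes $u_1,\ldots,u_d$. For a $k$-vector $\xi$, let $\xi_I$ be its coordinates in the induced basis, where $I$ ranges over the $k$-element subsets of $\{1,\ldots,d\}$. Put
\[
\M_\G(S)=\int\sum_I|\vec S_I|\,d\|S\|\leq C\,\M(S).
\]
The ratio $\M_\G(S)/\M(S)$ is close to $1$ when an integral current $S$ is almost parallel to a face of $\G$. In that case, the following lemma loses very little mass.

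\begin{lemma}\label{lem:round}
Let $S$ be a normal $k$-current, $1\leq k<d$, and let $\gamma\in(0,1]$. Then $S=P+X+\partial Y$, where $P$ is a real combination of $k$-faces of $\G$, the currents $X$ and $Y$ are normal, and
\begin{align*}
\M(P)&\leq(1+\gamma)\,\M_\G(S), & \M(\partial P)&\leq C\gamma^{-1}\,\M(\partial S),\\
\M(Y)&\leq C\gamma^{-1}s\,\M(S), & \M(X)&\leq C\gamma^{-1}s\,\M(\partial S).
\end{align*}
All three currents are supported within distance $\sqrt d\,s$ of $\spt S$, and they are integral if $S$ is integral. If $\partial S$ is supported in the $(k-1)$-skeleton of $\G$, then $X=0$.
\end{lemma}
\begin{proof}
We may assume that $\G$ is the unit grid on $\Z^d$. Let $\psi$ be a smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $\delta\in(0,\frac12)$ and $t\in[0,1-\delta]$, define
\[
\varphi_t(x)=m+\psi\left(\frac{x-m-t}{\delta}\right)\qquad\text{for }x\in[m,m+1],\ m\in\Z .
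\]
This function is smooth, fixes the integers, and maps each $[m,m+1]$ to itself. If $t$ is uniformly distributed, then for every $x$,
\begin{equation}\label{eq:phi}
\E\,\varphi_t'(x)\leq\frac1{1-\delta}
\qquad\text{and}\qquad
\Pr[\varphi_t(x)\notin\Z]\leq2\delta .
\end{equation}
Choose $t_1,\ldots,t_d$ independently. Put $f(x)=(\varphi_{t_1}(x_1),\ldots,\varphi_{t_d}(x_d))$ and $h(\theta,x)=(1-\theta)f(x)+\theta x$. By~\ref{F:homotopy}, we have $S=P_\delta+X_\delta+\partial Y_\delta$ for
\[
P_\delta=f_\#S,\qquad X_\delta=h_\#([0,1]\times\partial S),\qquad Y_\delta=h_\#([0,1]\times S).
\]

Since $Df$ is diagonal, every open set $U$ satisfies
\begin{equation}\label{eq:push}
\|P_\delta\|(U)\leq\int_{f^{-1}(U)}\sum_I|\vec S_I(x)|\prod_{j\in I}\varphi'_{t_j}(x_j)\,d\|S\|(x).
\end{equation}
Independence and~\eqref{eq:phi} give $\E\,\M(P_\delta)\leq(1-\delta)^{-k}\M_\G(S)$. Similarly, $\E\,\M(\partial P_\delta)\leq C\,\M(\partial S)$. The matrix $D_xh$ is diagonal, with independent nonnegative entries of mean at most $2$, and $|\partial_\theta h|\leq\sqrt d$. Hence $\E\,\M(X_\delta)\leq C\,\M(\partial S)$ and $\E\,\M(Y_\delta)\leq C\,\M(S)$.

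Let $U_m$ be the complement of the $m$-skeleton. If $f(x)\in U_k$, then for every $I$ there is an index $j\notin I$ with $\varphi_{t_j}(x_j)\notin\Z$. The existence of such an index is independent of the product in~\eqref{eq:push}, and has probability at most $2d\delta$. Therefore $\E\,\|P_\delta\|(U_k)\leq C\delta\,\M(S)$, and similarly $\E\,\|\partial P_\delta\|(U_{k-1})\leq C\delta\,\M(\partial S)$.

We have bounded the means of six nonnegative random variables. By Markov's inequality, $\M(P_\delta)$ exceeds $1+\gamma$ times its mean with probability at most $1-\gamma/2$. Each of the other five exceeds $12/\gamma$ times its mean with probability at most $\gamma/12$. For every $\delta$, fix an outcome in which none of these events occurs.

Now let $\delta\to0$. The currents $\partial X_\delta=\partial S-\partial P_\delta$ and $\partial Y_\delta=S-P_\delta-X_\delta$ have bounded mass, so~\ref{F:compact} gives subsequential limits $P$, $X$, and $Y$ with the stated bounds. We have $\|P\|(U_k)=\|\partial P\|(U_{k-1})=0$, and so $P$ is a combination of $k$-faces by~\ref{F:const}. Finally, $h(\theta,\cdot)$ maps every closed face to itself. This proves the claim about the supports. If $\partial S$ lies in the $(k-1)$-skeleton, then so does $X_\delta$, and $X_\delta=0$ by~\ref{F:const}.
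\end{proof}

\section{Fillings in the Unit Cube}\label{sec:cube}

From now on, let $\eps\in(0,\frac14]$ and put $\alpha=3d+4k+3$. In this section, we show that every boundary can almost be filled by flat cubes of polynomial size. The cubes may have arbitrary positions and directions, and the same cube may be used several times.

\begin{theorem}\label{thm:cubes}
Let $Z$ be a $(k-1)$-boundary in $[0,1]^d$. There is a finite list of oriented $k$-cubes $\sigma_j$ of side at least $\eps^\alpha$, all contained in the $C$-neighborhood of $[0,1]^d$, such that
\[
\sum_j\M(\sigma_j)\leq\Fill(Z)+C\eps\,\M(Z)
\qquad\text{and}\qquad
\Fill\Big(Z-\sum_j\partial\sigma_j\Big)\leq C\eps\,\M(Z).
\]
\end{theorem}

Let $b=\M(Z)$, and let $S$ be an optimal filling of $Z$. Then $S$ lies in $[0,1]^d$, and $\M(S)\leq\sqrt d\,b$ by~\ref{F:homotopy}. After proving a flatness estimate for $S$ (Section~\ref{ssec:flat}), we treat the case $b\leq\eps^{-3d-1}$ in Lemma~\ref{lem:small} and the case $b>\eps^{-3d-1}$ in Lemma~\ref{lem:large}.

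\subsection{Flatness of Optimal Fillings}\label{ssec:flat}

We use the following special case of a theorem of Serre~\cite[Theorem~2.3]{Serre}. If $A$ is a smooth, compactly supported field of symmetric positive semidefinite $(k+1)\times(k+1)$ matrices on $\R^{k+1}$, then
\begin{equation}\label{eq:Serre}
\int(\det A)^{1/k}\leq C\left(\int|\Div A|\right)^{(k+1)/k},
\end{equation}
where the divergence is taken row by row.

Let $\Pi(x)$ be the matrix of the orthogonal projection onto the tangent plane of $S$ at $x$. It is defined $\|S\|$-almost everywhere. The first lemma is the standard bound on the first variation of a minimizer.

\begin{lemma}\label{lem:variation}
Every smooth bounded vector field $V$ on $\R^d$ satisfies
$\left|\int\tr(\Pi\,DV)\,d\|S\|\right|\leq b\,\sup|V|$.
\end{lemma}
\begin{proof}
Let $\Phi(t,x)=\Phi_t(x)=x+tV(x)$. For $t>0$, the integral current $\Phi_{t\#}S-\Phi_\#([0,t]\times Z)$ has boundary $Z$. As $S$ is optimal,
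\[
\M(S)\leq\M(S)+t\int\tr(\Pi\,DV)\,d\|S\|+t\,b\,\sup|V|+O(t^2).
\]
Divide by $t$, let $t\to0$, and repeat the argument for $-V$.
\end{proof}

Consider the half-open cells $\square_i$ of a grid of side $r$. Put
\[
m_i=\|S\|(\square_i)\qquad\text{and}\qquad A_i=\int_{\square_i}\Pi\,d\|S\|,
\]
and let $\lambda_i$ be the $(k+1)$st largest eigenvalue of $A_i$. Note that $\lambda_i=0$ exactly when almost all tangent planes in $\square_i$ are parallel. The next lemma charges the deviation from this situation to the left hand side of~\eqref{eq:Serre}.

\begin{lemma}\label{lem:flat}
We have $\sum_i m_i\,\lambda_i^{1/k}\leq C\,(rb)^{(k+1)/k}$.
\end{lemma}
\begin{proof}
Fix a set $J$ of $k+1$ coordinates, and let $\pi:\R^d\to\R^J$ be the projection. A superscript $J$ denotes the corresponding principal submatrix. Let $\chi$ be a smooth, even, compactly supported probability density on $\R^J$ with $\chi\geq c$ on the ball of radius $2\sqrt d$ about the origin. Put $\chi_r(z)=r^{-(k+1)}\chi(z/r)$, and define
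\[
A(z)=\int\chi_r(z-\pi x)\,\Pi^J(x)\,d\|S\|(x).
\]
For a smooth compactly supported vector field $v$ on $\R^J$, let $V=\pi^{\top}\circ(\chi_r*v)\circ\pi$. Then $\int\tr(A\,Dv)=\int\tr(\Pi\,DV)\,d\|S\|$ and $\sup|V|\leq\sup|v|$. Lemma~\ref{lem:variation} yields $\int|\Div A|\leq b$.

Let $U_i\subset\R^J$ be the ball of radius $r$ about the projection of the center of $\square_i$. In the order of positive semidefinite matrices,
\[
A(z)\succeq c\,r^{-(k+1)}\sum_{i:\,z\in U_i}A_i^J .
\]
By Minkowski's determinant inequality, $\det^{1/(k+1)}$ is monotone and superadditive on positive semidefinite matrices of order $k+1$. The same holds for its power $\det^{1/k}$, since $(k+1)/k\geq1$. Consequently, no matter how the balls $U_i$ overlap,
\[
\int(\det A)^{1/k}\geq c\,r^{k+1}\,r^{-(k+1)^2/k}\sum_i(\det A_i^J)^{1/k}
=c\,r^{-(k+1)/k}\sum_i(\det A_i^J)^{1/k}.
\]
Together with~\eqref{eq:Serre}, this gives
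\begin{equation}\label{eq:minors}
\sum_i(\det A_i^J)^{1/k}\leq C\,(rb)^{(k+1)/k}.
\end{equation}

The eigenvalues of $A_i$ lie in $[0,m_i]$ and add up to $km_i$, so the $k$th largest is at least $m_i/d$. The sum $\sum_J\det A_i^J$ is their $(k+1)$st elementary symmetric polynomial, hence it is at least $(m_i/d)^k\lambda_i$. Thus $m_i\lambda_i^{1/k}\leq d\sum_J(\det A_i^J)^{1/k}$. Summation of~\eqref{eq:minors} over all $J$ completes the proof.
\end{proof}

\subsection{Boundaries of Small Mass}

\begin{lemma}\label{lem:small}
Theorem~\ref{thm:cubes} holds if $b\leq\eps^{-3d-1}$.
\end{lemma}
\begin{proof}
Let $r=\eps^{3d+4k+1}$ and $s=\eps^2r=\eps^\alpha$. Note that $rb\leq\eps^{4k}$. By~\ref{F:slice}, a grid of side $r$ cuts $S$ into pieces $S_i$ with $\sum_i\M(\partial S_i)\leq Cb/r$. Define $m_i$, $A_i$, and $\lambda_i$ for this grid.

Let $\G_i$ be a grid of side $s$ whose axes $u_1,\ldots,u_d$ are eigenvectors of $A_i$, in decreasing order of eigenvalues. In this basis, a unit simple $k$-vector $\xi$ with projection matrix $\Pi$ satisfies $\sum_{I\ni j}\xi_I^2=\langle\Pi u_j,u_j\rangle$. Hence $\xi_I^2\leq\sum_{j>k}\langle\Pi u_j,u_j\rangle$ for every $I\neq\{1,\ldots,k\}$. The integral of the last sum with respect to $\|S_i\|$ is at most $d\lambda_i$. The Cauchy--Schwarz inequality gives
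\begin{equation}\label{eq:tilt}
\M_{\G_i}(S_i)\leq m_i+C\sqrt{m_i\lambda_i}.
\end{equation}

Apply Lemma~\ref{lem:round} to $S_i$ and $\G_i$ with $\gamma=\eps$, and let $S_i=P_i+X_i+\partial Y_i$ be the result. Our list consists of the oriented faces of all $P_i$, repeated according to their multiplicities. The current $\sum_iX_i$ fills $Z-\sum_i\partial P_i$, and its mass is at most $C\eps^{-1}s\cdot b/r=C\eps b$. This proves the second inequality of Theorem~\ref{thm:cubes}.

Call a cell \emph{heavy} if $P_i\neq0$. Since $P_i$ has integer coefficients, a heavy cell satisfies $s^k\leq\M(P_i)\leq Cm_i$, hence $m_i^{1/k}\geq cs$. Put $e_i=\lambda_i/m_i\in[0,1]$ for every heavy cell. By Lemma~\ref{lem:flat},
\[
\sum_{\text{heavy}}m_ie_i
\leq\sum_{\text{heavy}}m_ie_i^{1/k}
\leq\frac Cs\sum_im_i\lambda_i^{1/k}
\leq C\,\frac rs\,(rb)^{1/k}\,b
\leq C\eps^2b .
\]
Now~\eqref{eq:tilt} and the inequality $\sqrt{e_i}\leq\eps+e_i/\eps$ yield
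\[
\sum_i\M(P_i)\leq(1+\eps)\sum_{\text{heavy}}m_i\left(1+C\sqrt{e_i}\right)\leq\M(S)+C\eps b,
\]
as required.
\end{proof}

\begin{remark}
{\rm
Some bound on $b$ is essential for flatness. The part of any finite union of complex lines in $\mathbb{C}^2$ that lies in the unit cube is an optimal filling. With sufficiently many lines, it has widely spread tangent planes in every interior cell of a given grid.
}
\end{remark}

\subsection{Boundaries of Large Mass}

When $b$ is large, we first allow fractional cubes. Put $\rho=\eps^2$. All currents in this subsection lie in the $C$-neighborhood of $[0,1]^d$.

\begin{lemma}\label{lem:fractional}
If $b>0$, then there are finitely many oriented $k$-cubes $\sigma$ of side $\rho$, real numbers $x_\sigma\geq0$, and a normal current $W$ such that
\[
\sum_\sigma x_\sigma\rho^k=\M(S),\qquad
\partial W=Z-\sum_\sigma x_\sigma\,\partial\sigma,\qquad
\M(W)\leq C\eps b.
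\]
\end{lemma}
\begin{proof}
Let $\chi_\eps$ be a standard mollifier on $\R^d$ of radius $\eps$. Choose a point $p$ with distribution $\|S\|/\M(S)$, an independent vector $z$ with density $\chi_\eps$, and a uniformly random positively oriented orthonormal basis of the tangent plane of $S$ at $p$. Let $\sigma$ be the oriented cube of side $\rho$ with center $p+z$ and these axes. Consider the normal current $S'=\M(S)\,\rho^{-k}\,\E\,\sigma$. It has the $k$-vector density
\[
y\mapsto\int\vec S(p)\;\E\,\chi_\eps(y-p-v)\,d\|S\|(p),
\]
where $v$ is the offset of a uniformly random point of $\sigma$ from its center, conditioned on $p$. The density of $S*\chi_\eps$ is the same expression with $v=0$. We have $|v|\leq C\rho$, hence $\int|\chi_\eps(y-v)-\chi_\eps(y)|\,dy\leq C\rho/\eps=C\eps$. It follows that $\M(S*\chi_\eps-S')\leq C\eps\,\M(S)$.

Furthermore, $\partial(S*\chi_\eps)=Z*\chi_\eps$. Averaging the straight-line homotopies between $Z$ and its translates shows that $Z-Z*\chi_\eps$ bounds a normal current of mass at most $\eps b$. Consequently, $Z-\partial S'$ bounds a normal current of mass at most $C\eps b$.

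Finally, partition the bounded set of possible pairs of a center and a basis into finitely many Borel sets of small diameter. Replace each cube by a fixed representative of its class. If the diameters are small enough, then the affine homotopy between the boundaries of the two cubes has mass at most $\eps\rho^k$. Integrating these homotopies adds at most $\eps\,\M(S)$ to the mass of the filling. Let $x_\sigma$ be $\M(S)\rho^{-k}$ times the probability of the class of the representative $\sigma$.
\end{proof}

\begin{lemma}\label{lem:large}
Theorem~\ref{thm:cubes} holds if $b>\eps^{-3d-1}$.
\end{lemma}
\begin{proof}
Take $x_\sigma$ and $W$ from Lemma~\ref{lem:fractional}. Let $\G$ be the axis-parallel grid of side $s=\eps^3$. Only $D\leq C\eps^{-3d}\leq C\eps b$ faces of $\G$, of all dimensions, lie in the region under consideration.

Apply Lemma~\ref{lem:round} with $\gamma=1$ to $S$ and to each $\sigma$, and take boundaries. We obtain boundaries $B$ and $B_\sigma$, which are integer combinations of $(k-1)$-faces of $\G$, and integral currents $X$ and $X_\sigma$ with
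\begin{align*}
Z&=B+\partial X, & \M(X)&\leq Csb,\\
\partial\sigma&=B_\sigma+\partial X_\sigma, & \M(X_\sigma)&\leq Cs\rho^{k-1}=C\eps\rho^k, & \M(B_\sigma)&\leq C.
\end{align*}
The normal current $W-X+\sum_\sigma x_\sigma X_\sigma$ has mass at most $C\eps b$, and its boundary lies in the $(k-1)$-skeleton. One more application of Lemma~\ref{lem:round} gives a real combination $W_1$ of $k$-faces of $\G$ with
\[
\partial W_1=B-\sum_\sigma x_\sigma B_\sigma
\qquad\text{and}\qquad
\M(W_1)\leq C\eps b .
\]

The vectors $(B_\sigma,1)$ lie in a space of dimension at most $D+1$. By Carath\'eodory's theorem for cones, we can modify the coefficients $x_\sigma\geq0$ so that at most $D+1$ of them are nonzero, while $\sum x_\sigma B_\sigma$ and $\sum x_\sigma$ remain the same. Our list consists of $\lfloor x_\sigma\rfloor$ copies of each $\sigma$. Its total volume is at most $\M(S)=\Fill(Z)$, and $\rho\geq\eps^\alpha$.

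Round the coefficients of $W_1$ towards zero to obtain an integer chain $W_2$. Put
\[
B'=B-\sum_\sigma\lfloor x_\sigma\rfloor B_\sigma-\partial W_2
=\sum_\sigma\big(x_\sigma-\lfloor x_\sigma\rfloor\big)B_\sigma+\partial(W_1-W_2).
\]
The first expression shows that $B'$ bounds an integral current. The second shows that $\M(B')\leq CD$, and so $\Fill(B')\leq C\eps b$ by~\ref{F:homotopy}. Finally,
\[
Z-\sum_\sigma\lfloor x_\sigma\rfloor\,\partial\sigma
=\partial\Big(X-\sum_\sigma\lfloor x_\sigma\rfloor X_\sigma+W_2\Big)+B',
\]
and the current in parentheses is integral and has mass at most $C\eps b$.
\end{proof}

Lemmas~\ref{lem:small} and~\ref{lem:large} together prove Theorem~\ref{thm:cubes}.

\section{Spanners for the Integer Lattice}\label{sec:lattice}

We construct a family of simplices that approximates all large flat cubes (Section~\ref{ssec:stair}), and then apply Theorem~\ref{thm:cubes} to handle general surfaces (Section~\ref{ssec:stretch}). Let $q=\lceil\eps^{-1/2}\rceil$, and note that $q\leq\eps^{-1}$. A simplex is \emph{short} if its vertices are in $\Z^d$ and its diameter is at most $d^2q$.

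\subsection{Staircase Surfaces}\label{ssec:stair}

\begin{lemma}\label{lem:stair}
There is a family $\cS$, consisting of the $\Z^d$-translates of at most $Cq^{k(d-k)}$ short $k$-simplices, with the following properties. Every unit $k$-face of the grid is an $\cS$-chain of weight $1$. For every oriented $k$-cube $\sigma$ of side $\ell\geq q$, there is an $\cS$-chain $P_\sigma$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item $w(P_\sigma)\leq(1+Cq^{-2}+Cq/\ell)\,\ell^k$;
\item $\Fill(\partial\sigma-\partial P_\sigma)\leq Cq\,\ell^{k-1}$;
\item $P_\sigma=P_\sigma^\square+\partial H_\sigma$ as currents, where $P_\sigma^\square$ is cubical, $H_\sigma$ is an integer combination of short $(k+1)$-simplices, $\M(P_\sigma^\square)\leq C\ell^k$, and $\M(H_\sigma)\leq Cq\,\ell^k$.
\end{enumerate}
All these chains lie within distance $Cq$ of $\sigma$. By {\rm(iii)}, the boundary $\partial P_\sigma$ is cubical.
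\end{lemma}
\begin{proof}
Permute the coordinates so that the Pl\"ucker coordinate of $\sigma$ with index $\{1,\ldots,k\}$ has the largest absolute value. By symmetry, we may assume that it is positive. The plane of $\sigma$ is parametrized by $g_0(x)=(x,Ax+\beta)$, $x\in\R^k$. Up to sign, each entry of $A$ is the ratio of a Pl\"ucker coordinate to the largest one, so it lies in $[-1,1]$. Let $\sigma'=g_0^{-1}(\sigma)$.

Let $\Omega$ be the union of the cells of the grid $q\Z^k$ contained in $\sigma'$, also viewed as a $k$-chain. Both $\sigma'\setminus\Omega$ and $\partial\Omega$ are within distance $\sqrt k\,q$ of $\partial\sigma'$. Hence $\sigma'\setminus\Omega$ has volume at most $Cq\ell^{k-1}$, and $\partial\Omega$ consists of at most $C(\ell/q)^{k-1}$ faces of the grid $q\Z^k$.

\smallskip\noindent\textbf{The staircase.}
For $j=1,\ldots,k$, let $\mathbf{e}_j$ be the $j$th unit vector of $\R^k$. Let $g_j:\R\to\R^d$ be the piecewise linear path with vertices
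\[
g_j(qm)=\big(qm\,\mathbf{e}_j,\ \lfloor qm\,A\mathbf{e}_j\rfloor\big),\qquad m\in\Z,
\]
where the floor is taken in each coordinate. Each step of this path is a vector $(q\mathbf{e}_j,a)$, where $a\in\{-q,\ldots,q\}^{d-k}$ and $|a-qA\mathbf{e}_j|_\infty<1$. Put $o=(0,\lfloor\beta\rfloor)$, and define
\[
g(x)=o+\sum_{j=1}^kg_j(x_j)=(x,u(x)).
\]
Then $|g-g_0|\leq C$ and $|Du-A|\leq C/q$. The map $g$ takes each cell of $q\Z^k$ affinely onto a lattice parallelotope.

The area integrand $\Psi(A)=\sqrt{\det(I+A^\top A)}$ is smooth. Its Taylor expansion at $A$ gives
\begin{equation}\label{eq:area}
\M(g_\#\Omega)\leq\Psi(A)\,|\Omega|+C\left|\int_\Omega(Du-A)\right|+Cq^{-2}|\Omega|
\leq\ell^k+C\ell^{k-1}+Cq^{-2}\ell^k .
\end{equation}
In the last step, we applied the divergence theorem to the bounded function $u(x)-Ax-\beta$. Moreover, $\M(\sigma-g_{0\#}\Omega)\leq Cq\ell^{k-1}$, and the affine homotopy between $g_0$ and $g$ on $\partial\Omega$ has mass at most $C\ell^{k-1}$. Thus
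\begin{equation}\label{eq:gap}
\Fill(\partial\sigma-\partial g_\#\Omega)\leq Cq\,\ell^{k-1}.
\end{equation}

\smallskip\noindent\textbf{Attaching the staircase to the grid.}
For an edge $F$ of the one-dimensional grid $q\Z$, write $g_jF=[p_0,p_d]$ for its image. Let $p_m$ be the point that agrees with $p_d$ in the first $m$ coordinates and with $p_0$ in the others. Define
\[
\kappa_jF=\sum_{m=1}^d[p_{m-1},p_m]
\qquad\text{and}\qquad
\tau_jF=-\sum_{m=1}^d[p_0,p_{m-1},p_m].
\]
For a vertex $F$, put $\kappa_jF=g_jF$ and $\tau_jF=0$. Then $\kappa_j$ commutes with $\partial$, and $g_j-\kappa_j=\partial\tau_j+\tau_j\partial$.

For polyhedral chains $U$ and $V$, let $U\star V$ be the image of $U\times V$ under the map $(x,y)\mapsto x+y$. This product satisfies $\partial(U\star V)=\partial U\star V+(-1)^{\dim U}U\star\partial V$. For every face $F=F_1\times\cdots\times F_k$ of $q\Z^k$, we have $g_\#F=o\star g_1F_1\star\cdots\star g_kF_k$. Put
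\begin{align*}
\kappa F&=o\star\kappa_1F_1\star\cdots\star\kappa_kF_k,\\
\tau F&=\sum_{j=1}^k(-1)^{\sum_{i<j}\dim F_i}\;
o\star\kappa_1F_1\star\cdots\star\kappa_{j-1}F_{j-1}\star\tau_jF_j\star g_{j+1}F_{j+1}\star\cdots\star g_kF_k .
\end{align*}
This is the usual product of chain homotopies. The product rule and a telescoping sum give $g_\#-\kappa=\partial\tau+\tau\partial$. We set
\[
P_\sigma=g_\#\Omega-\tau\partial\Omega,\qquad P_\sigma^\square=\kappa\Omega,\qquad H_\sigma=\tau\Omega,
\]
so that $P_\sigma=P_\sigma^\square+\partial H_\sigma$.

A $\star$-product of axis-parallel lattice segments is a box or zero. Hence $\kappa F$ is cubical and has mass at most $Cq^{\dim F}$. A Cartesian product of simplices has a standard triangulation without new vertices. Each factor above has diameter at most $\sqrt d\,q$, and so $g_\#F$ and $\tau F$ are signed sums of at most $C$ short simplices. (Degenerate simplices are zero as currents, and we omit them.) Since $\Omega$ has at most $(\ell/q)^k$ cells, (iii) follows. Furthermore, $w(\tau\partial\Omega)\leq C(\ell/q)^{k-1}q^k=Cq\ell^{k-1}$. Combined with~\eqref{eq:area} and~\eqref{eq:gap}, this proves (i) and~(ii).

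\smallskip\noindent\textbf{Counting the simplices.}
Up to a lattice translation, the simplices in $g_\#F$ and $\tau F$ are determined by the permutation of the coordinates, the set of indices $j$ for which $F_j$ is an edge, and one vector $a\in\{-q,\ldots,q\}^{d-k}$ for each such index. There are at most $C(2q+1)^{k(d-k)}$ choices. Let $\cS$ consist of the lattice translates of all resulting $k$-simplices, together with a periodic triangulation of the unit $k$-faces by lattice simplices.
\end{proof}

\subsection{Stretch Analysis}\label{ssec:stretch}

Let $\cS$ be the family in Lemma~\ref{lem:stair}, and put $L=\eps^{-(\alpha+2)}=\eps^{-(3d+4k+5)}$.

\begin{theorem}\label{thm:lattice}
Let $T$ be an integral $k$-current whose boundary is cubical (possibly zero), and let $\mu=\M(T)+L\,\M(\partial T)$. Then $T=P+\partial Q$ for an $\cS$-chain $P$ and an integral current $Q$ with
\[
w(P)\leq\M(T)+C\eps\mu\qquad\text{and}\qquad\M(Q)\leq CL\mu .
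\]
Moreover, $P=P^\square+\partial H$, where $P^\square$ is cubical, $H$ is an integer combination of short $(k+1)$-simplices, $\M(P^\square)\leq C\mu$, and $\M(H)\leq Cq\mu$. All these currents lie within distance $CL$ of $\spt T$.
\end{theorem}
\begin{proof}
By~\ref{F:slice}, a grid of side $L$ cuts $T$ into finitely many nonzero pieces $T_i$ with $L\sum_i\M(\partial T_i)\leq C\mu$. Apply Theorem~\ref{thm:cubes}, scaled by $L$, to each boundary $\partial T_i$. We obtain cubes $\sigma_{ij}$ and an optimal filling $X_i$ of $\partial T_i-\sum_j\partial\sigma_{ij}$ such that
\[
\sum_{i,j}\M(\sigma_{ij})\leq\M(T)+C\eps\mu
\qquad\text{and}\qquad
\sum_i\M(X_i)\leq C\eps\mu .
\]
Each cube has side at least $L\eps^\alpha=\eps^{-2}\geq q/\eps$. Lemma~\ref{lem:stair} provides $\cS$-chains $P_{ij}$ and optimal fillings $X_{ij}$ of $\partial\sigma_{ij}-\partial P_{ij}$ with
\[
w(P_{ij})\leq(1+C\eps)\,\M(\sigma_{ij})
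\qquad\text{and}\qquad
\M(X_{ij})\leq C\eps\,\M(\sigma_{ij}).
\]

The current $X=\sum_iX_i+\sum_{i,j}X_{ij}$ has mass at most $C\eps\mu$, and its boundary $\partial T-\sum_{i,j}\partial P_{ij}$ is cubical. Lemma~\ref{lem:round}, with the unit grid and $\gamma=1$, yields $X=P_0+\partial Y$, where $P_0$ is cubical and $\M(P_0)+\M(Y)\leq C\eps\mu$. The $\cS$-chain
\[
P=P_0+\sum_{i,j}P_{ij}
\]
has the required weight. The decomposition $P=P^\square+\partial H$ follows by summing Lemma~\ref{lem:stair}(iii) over all cubes and including $P_0$ in $P^\square$.

For each $i$, the current $U_i=T_i-X_i-\sum_j(P_{ij}+X_{ij})$ is a cycle that lies within distance $CL$ of a point of $\spt T$. We have $\sum_i\M(U_i)\leq C\mu$. By~\ref{F:homotopy}, an optimal filling $Q_i$ of $U_i$ has mass at most $CL\,\M(U_i)$. Since $T-P=\sum_iU_i+\partial Y$, we can take $Q=\sum_iQ_i+Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
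The lower bound is Lemma~\ref{lem:LB}. For the upper bound, let $B$ be a cubical $(k-1)$-boundary, and let $T$ be an optimal filling of $B$. By Lemma~\ref{lem:round}, $B$ bounds a cubical chain of mass at most $C\,\M(T)$. A unit $k$-face has $2k$ facets, so $\M(B)\leq C\Fill(B)$.

Let $N\geq L$ be an integer. Dilate $T$ by $N$, which keeps its boundary cubical, apply Theorem~\ref{thm:lattice}, and scale back. We obtain a $\frac1N\cS$-chain $P$ with $\partial P=B$ and
\begin{equation}\label{eq:stretch}
w(P)\leq\M(T)+C\eps\left(\M(T)+\frac LN\,\M(B)\right)\leq(1+C\eps)\Fill(B).
\end{equation}
Take $N=\lceil L\rceil$, and run the construction with $c\eps$ in place of $\eps$.
\end{proof}

\section{Generalization to Arbitrary Boundaries}\label{sec:general}

We first refine all short simplices to a single triangulation. Like Sullivan~\cite{Sullivan}, we use families of equally spaced parallel hyperplanes.

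\begin{lemma}\label{lem:overlay}
There is a $\Z^d$-periodic triangulation $K_0$ of $\R^d$ that refines the unit grid, has at most $Cq^{d^3}$ simplices per unit cube, and contains a subdivision of every short simplex.
\end{lemma}
\begin{proof}
Let $p$ be a vertex of a short simplex. By adding suitable grid neighbors of $p$ as vertices, we can extend the simplex to a full-dimensional lattice simplex of diameter at most $Cq$. Its facets have integer normal vectors whose entries are $(d-1)\times(d-1)$ determinants, hence are at most $Cq^{d-1}$ in absolute value. Therefore every short simplex is a union of faces of the arrangement of the hyperplanes
\[
\langle a,x\rangle=m,\qquad a\in\Z^d,\quad 0<|a|_\infty\leq Cq^{d-1},\quad m\in\Z .
\]
Let $K_0$ be the barycentric subdivision of this arrangement. At most $Cq^{d^2-1}$ of the hyperplanes meet a unit cube. A complete flag of faces is determined by an ordered $d$-tuple of hyperplanes and $d$ signs, which gives the stated bound.
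\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Put $\Lambda=\eps^{-(7d+1)}$. Then $q\leq\Lambda$, and $L\leq\Lambda$ for every $k<d$. We first deform $T$ to $K_0$.

Let $Z=\partial T$. If $k\geq2$, apply Theorem~\ref{thm:lattice} in dimension $k-1$ to the cycle $Z$. It gives
\[
Z=B+\partial R\qquad\text{and}\qquad B=B^\square+\partial H,
\]
where $B^\square$ is cubical, $H$ is an integer combination of short $k$-simplices, and
\[
\M(B)\leq(1+C\eps)\,\M(Z),\qquad
\M(B^\square)\leq C\,\M(Z),\qquad
\M(R)+\M(H)\leq C\Lambda\,\M(Z).
\]
If $k=1$, the same holds with $H=0$ if we move every point of $Z$ along a segment to a nearest lattice point.

The current $T'=T-R-H$ has the cubical boundary $B^\square$. Apply Theorem~\ref{thm:lattice} to write $T'=P'+\partial Q$, and put $P=P'+H$. By Lemma~\ref{lem:overlay}, $P$ is an integer simplicial chain of $K_0$. We have $T=P+R+\partial Q$ and $\partial P=B$, as well as
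\[
\M(P)\leq(1+C\eps)\,\M(T)+C\Lambda\,\M(Z)
\qquad\text{and}\qquad
\M(Q)\leq C\Lambda\,\M(T)+C\Lambda^2\,\M(Z).
\]
All supports are within distance $C\Lambda$ of $\spt T$.

Now let $N=\lceil\Lambda/\eps\rceil$ and $K=\frac1NK_0$. Apply the above to the dilate of $T$ by $N$, and scale back. This replaces $\Lambda$ by $\Lambda/N\leq\eps$ in all estimates. The number of simplices of $K$ per unit cube is at most
\[
CN^dq^{d^3}\leq C\eps^{-(7d^2+2d+d^3/2)}\leq C\eps^{-5d^3}.
\]
Running the construction with $c\eps$ in place of $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
Restrict the triangulation $K$ above to $[-1,n+1]^d$. Since $N\geq L$, inequality~\eqref{eq:stretch} applies, and the chain $P$ in it is simplicial in $K$. An optimal filling of $B$ lies in $[0,n]^d$, and $P$ lies within distance $CL/N\leq1$ of it.
\end{proof}

\section{Conclusions}\label{sec:con}

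We have shown that $\Theta_d(\eps^{-k(d-k)/2})$ directions are necessary and sufficient for approximating integral fillings within a factor of $1+\eps$, and that a complex of polynomial size suffices. By Lemma~\ref{lem:LB}, a $\Z^d$-periodic spanner needs $\Omega_d(\eps^{-k(d-k)/2})$ simplices per unit cube, so a polynomial dependence on $\eps^{-1}$ is unavoidable. We have not optimized the exponents $3d+4k+5$ and $5d^3$, and their best values remain open.

Our results concern the Euclidean mass and integer coefficients. It would be of interest to treat coefficients modulo $p$, Riemannian manifolds, and anisotropic surface energies. In the anisotropic case, the tensor in the first variation is no longer symmetric, so~\eqref{eq:Serre} does not apply directly.

\end{document}
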